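\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\two}{\mathbf 2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Even numbers that are not monochromatic sums]{Non-centerpole sets and even numbers that are not monochromatic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $k$-coloring of $\IN$, call an even number \emph{exceptional} if it is not the sum of two distinct numbers of the same color. Let $e_k(N)$ be the largest possible number of exceptional numbers up to $N$. Erd\H os, S\'ark\"ozy and S\'os showed that $\log N\ll e_k(N)\ll N^{1-2^{-k-1}}$ for fixed $k\ge2$, and that $e_2(N)\ll\log N$. We prove that
$$e_4(N)\ge 2^{(1-o(1))\sqrt{\log_2N}}\qquad\text{and}\qquad e_5(N)\ge N^{\gamma/(\log\log N)^2}$$
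for some $\gamma>0$. Hence no polylogarithmic bound holds for any $k\ge4$. With one more color, bounds of the same form are attained by a single coloring for all large $N$.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{ESS} P.~Erd\H os, A.~S\'ark\"ozy and V.T.~S\'os proved a strong form of a conjecture of K.F.~Roth: for every $k$-coloring of $\IN=\{1,2,\dots\}$, all but $O(N^{1-2^{-k-1}})$ even numbers up to $N$ are sums of two distinct numbers of the same color. In the opposite direction, they gave a 2-coloring for which no power of two is such a sum. We are interested in the gap between these two results.

\begin{definition}
Let $\chi:\IN\to k=\{0,\dots,k-1\}$ be a coloring. A \emph{monochromatic sum} is a number $x+y$ with $x\ne y$ and $\chi(x)=\chi(y)$. An even positive integer that is not a monochromatic sum is called \emph{exceptional}. We write $e_\chi(N)$ for the number of exceptional integers up to $N$, and $e_k(N)$ for the maximum of $e_\chi(N)$ over all $k$-colorings $\chi$.
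\end{definition}

Throughout, logarithms are to the base 2, intervals consist of integers, and $\two=\{0,1\}$.

Clearly $e_k(N)$ is non-decreasing in both variables. It is shown in \cite{ESS} that $e_2(N)$ has order $\log N$. It is also shown there that for $k\ge4$ the total number of monochromatic sums up to $N$ can be smaller than $N/2-ck\log N$, where $c>0$ is a constant. The question whether these logarithmic examples are close to the truth goes back to the same paper.\footnote{The formulation below is a paraphrase from memory. Theorem~\ref{t:single} also covers the variants in which the coloring is fixed in advance, or odd sums are counted as well.}

\begin{problem}\label{p:ESS}
Is there, for every $k$, a constant $\alpha(k)$ such that $e_k(N)\le(\log N)^{\alpha(k)}$ for all large $N$?
\end{problem}

We know of no earlier lower bound on $e_k(N)$, for fixed $k$, that grows faster than $\log N$. The case in which $k$ grows with $N$ is a separate question (see \cite[Problem 25]{Green}), which we do not treat. Our first theorem answers Problem~\ref{p:ESS} negatively for every $k\ge4$.

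\begin{theorem}\label{t:main}
There is $\gamma>0$ such that, as $N\to\infty$,
\begin{enumerate}
\item[\textup{(1)}] $e_4(N)\ge 2^{(1-o(1))\sqrt{\log N}}$;
\item[\textup{(2)}] $e_5(N)\ge N^{\gamma/(\log\log N)^2}$.
\end{enumerate}
\end{theorem}

Together with the upper bound of \cite{ESS}, statement (2) gives
$$\log e_k(N)=(\log N)^{1-o(1)}\quad\text{for every fixed }k\ge5,$$
whereas $\log e_2(N)\sim\log\log N$. We do not determine the order of $e_k(N)$ itself, and Problem~\ref{p:ESS} remains open for the single value $k=3$.

The colorings in Theorem~\ref{t:main} depend on $N$. One more color removes this dependence.

\begin{theorem}\label{t:single}
There are $\gamma>0$ and colorings $\chi_5,\chi_6,\chi_8$ of $\IN$ with $5$, $6$ and $8$ colors, respectively, such that for all large $N$
\begin{enumerate}
\item[\textup{(1)}] $e_{\chi_5}(N)\ge 2^{\gamma\sqrt{\log N}}$;
\item[\textup{(2)}] $e_{\chi_6}(N)\ge N^{\gamma/(\log\log N)^2}$;
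\item[\textup{(3)}] $\chi_8$ has at most $N/2-N^{\gamma/(\log\log N)^2}$ monochromatic sums up to $N$.
\end{enumerate}
\end{theorem}

By statement (2), there is an increasing sequence of even numbers $s_n\le n^{O((\log\log n)^2)}$ for which the equation $x+y=s_n$, $x\neq y$, is not partition regular. This contrasts with the known results for sequences of polynomial growth. The equation is partition regular if $s_n$ is a non-constant integer polynomial with positive leading coefficient and an even value \cite{KS}. More generally, it is partition regular if $s_n$ is the integer part of a Hardy field function of polynomial growth that tends to infinity, and $s_n$ is even infinitely often \cite{BPR}.

We shall view exceptional numbers as doubled centers of symmetry.

\begin{definition}
For $C\subset\IZ$ let $\Gamma(C)$ be the graph on $\IZ$ in which distinct points $x,y$ are adjacent if $x+y=2c$ for some $c\in C$. We call $c$ the \emph{center} of this edge. The set $C$ is \emph{$k$-avoidable} if $\Gamma(C)$ has a proper $k$-coloring. The largest cardinality of a $k$-avoidable subset of $[1,N]$ is denoted by $a_k(N)$.
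\end{definition}

If $\chi$ properly colors $\Gamma(C)$ and $C\subset\IN$, then $2c$ is exceptional for $\chi|\IN$ for every $c\in C$. Therefore
\begin{equation}\label{eq:ea}
e_k(N)\ge a_k(\lfloor N/2\rfloor).
\end{equation}
Theorems~\ref{t:main} and \ref{t:single} will be deduced from the following result.

\begin{theorem}\label{t:sets}
\begin{enumerate}
\item[\textup{(1)}] For every $j\ge2$ there is a $4$-avoidable set $C\subset\IN$ with $|C|=2^j$ and $\log\max C\le j^2+O(j\log j)$.
\item[\textup{(2)}] For every large $r$ there is a $5$-avoidable set $C\subset\IN$ with $\log|C|=2^r$ and $\log\max C\le 300\,r^2\,2^r$.
\end{enumerate}
\end{theorem}

Our method comes from the work of T.~Banakh and O.~Chervak \cite{BC} on centerpole sets. A subset $C$ of a group is \emph{$k$-centerpole} if every $k$-coloring has an unbounded monochromatic set symmetric about a point of $C$. Thus avoidability is a strong way of not being centerpole. The basic centerpole set is the cube $\two^k\subset\IZ^k$; see \cite{BP,BC}. Cubes obstruct avoidability too. If $C$ contains all points $c+\sum_{i=1}^k\varepsilon_iv_i$, $\varepsilon_i\in\two$, with distinct non-zero $v_i$, then $c,c+2v_1,\dots,c+2v_k$ form a clique in $\Gamma(C)$. So the usual constructions of large sets by restricting digits do not work here.

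To show that a set is \emph{not} centerpole, Banakh and Chervak \cite[\S\S4,5]{BC}, developing an idea of \cite{Ba}, use a supporting hyperplane. The hyperplane is colored by induction, and almost everything on its two sides receives fixed colors. A point that is reflected into the hyperplane by one of the remaining centers receives a color different from those of its images. This allows them to add one or two centers at a time.

We replace the hyperplane by a residue class and add a whole copy of the set at once. The copy is placed so that every point still has at most one image whose color has to be taken into account. Iterating gives Theorem~\ref{t:sets}(1). For Theorem~\ref{t:sets}(2) we build a tree of residue classes, each of which behaves like a supporting hyperplane as far as short linear relations are concerned. A binary search along the tree then keeps the number of colors bounded. The search is in the spirit of the symmetry breaking of Cole and Vishkin \cite{CV}, and the dyadic arrangement of the moduli is of a kind familiar from constructions of tree codes, a notion due to Schulman \cite{Sch}. No result of these papers is used. Our only outside tools are Chebyshev's estimates for primes and Chernoff's inequality.

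Section~\ref{s:double} contains the doubling construction and the proof of Theorem~\ref{t:sets}(1). Sections~\ref{s:filter} and \ref{s:residues} provide a graph-theoretic lemma and an arithmetic lemma, which are combined in Section~\ref{s:five} to prove Theorem~\ref{t:sets}(2). Theorems~\ref{t:main} and \ref{t:single} are derived in Section~\ref{s:final}. Section~\ref{s:open} lists the questions that remain.

\section{Doubling avoidable sets}\label{s:double}

We begin by assigning two ``sides'' to a residue class $W=a+M\IZ$ with odd modulus $M$. Define $\sigma_W:\IZ\setminus W\to\two$ by letting $\sigma_W(x)=0$ if $x-a$ is congruent modulo $M$ to an element of $[1,(M-1)/2]$, and $\sigma_W(x)=1$ otherwise. A reflection about a point of $W$ preserves $W$ and exchanges the sides:
\begin{equation}\label{eq:sign}
\sigma_W(2c-x)\ne\sigma_W(x)\quad\text{for all }c\in W,\ x\notin W.
\end{equation}

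\begin{lemma}\label{l:dilate}
Let $k\ge2$, let $C$ be $k$-avoidable, let $D\in\IN$ be odd, and let $H\in\IZ$. Then $\Gamma(H+DC)$ has a proper $k$-coloring that uses only the colors $0,1$ outside $H+D\IZ$.
\end{lemma}

\begin{proof}
Let $\chi$ be a proper $k$-coloring of $\Gamma(C)$, and put $W=H+D\IZ$. Give the point $H+Dz$ the color $\chi(z)$, and give $x\notin W$ the color $\sigma_W(x)$. All centers lie in $W$. So an edge either lies in $W$, where it corresponds to an edge of $\Gamma(C)$, or lies outside $W$, where \eqref{eq:sign} applies.
\end{proof}

\begin{lemma}\label{l:double}
Let $C$ be $4$-avoidable. Let $q_0\ne q_1$ be odd primes, neither of which divides a difference of two distinct elements of $C$. Then the set
$$C'=5q_0C\cup(5q_1C+1)$$
is $4$-avoidable.
\end{lemma}

\begin{proof}
For $i\in\two$, Lemma~\ref{l:dilate} gives a proper 4-coloring $\chi_i$ of $\Gamma(q_iC)$ in which the colors $2,3$ occur only on $q_i\IZ$. Modulo 5, the ends of an edge of $\Gamma(C')$ form one of the pairs
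$$
\begin{array}{ll}
\{0,0\},\ \{1,4\},\ \{2,3\}&\text{if its center lies in }5q_0C,\\[2pt]
\{1,1\},\ \{0,2\},\ \{3,4\}&\text{if its center lies in }5q_1C+1.
\end{array}
$$
Give the point $5z+i$, $i\in\two$, the color $\chi_i(z)$. The edges of types $\{0,0\}$ and $\{1,1\}$ are then properly colored. Give every point of $5\IZ+3$ the color $0$.

The neighbors of a point $x=5z+2$ in the class $5\IZ$ are the points $5(2q_1c-z)$, $c\in C$. At most one of the numbers $2q_1c-z$ is divisible by $q_0$. Hence at most one of these neighbors has its color in $\{2,3\}$, and we can give $x$ a color in $\{2,3\}$ that none of them has.

Likewise, the neighbors of $x=5z-1$ in the class $5\IZ+1$ are the points $5(2q_0c-z)+1$. At most one of the numbers $2q_0c-z$ is divisible by $q_1$, so we can again give $x$ a color in $\{2,3\}$ that none of them has. Now the edges of the four remaining types are properly colored as well.
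\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t:sets}(1)}]
We construct 4-avoidable sets $C_j\subset[1,2^{t_j}]$ with $|C_j|=2^j$, starting from $C_0=\{1\}$ and $t_0=1$. The product of the positive differences of $C_j$ has at most $4^jt_j$ prime divisors. So primes $q_0,q_1$ as in Lemma~\ref{l:double} can be found among the first $4^jt_j+3$ primes. By Chebyshev's estimate, the $m$-th prime is $O(m\log m)$. Hence for $C_{j+1}=C_j'$ we can take
$$t_{j+1}=t_j+\log\big(6\max\{q_0,q_1\}\big)\le t_j+2j+K\log(j+t_j+1),$$
where $K$ is an absolute constant. By induction, $t_j\le A(j+1)^2$ for a sufficiently large constant $A$. Substituting this into the last term and summing over $j$, we obtain $t_j\le j^2+O(j\log j)$.
\end{proof}

\section{Five-colorings of filtered graphs}\label{s:filter}

In this section we color a graph using only information about small neighborhoods of the members of a long filtration. The radius required is logarithmic in the length of the filtration. A set of vertices is called \emph{bipartite} if the subgraph that it induces is bipartite.

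\begin{lemma}\label{l:search}
Let $s\in\IN$ and $\rho=4s+1$. Let $\Gamma$ be a graph whose vertex set $V$ has a filtration
$$V=W_0\supset W_1\supset\dots\supset W_{2^s}=\emptyset.$$
Let $h_p(x)\in\{0,1,\dots,\infty\}$ be the distance in $\Gamma$ from $x$ to $W_p$. Assume that for every $p<2^s$
\begin{enumerate}
\item[\textup{(a)}] the set $W_p\setminus W_{p+1}$ is bipartite;
\item[\textup{(b)}] for $1\le t\le\rho$, the sphere $h_p^{-1}(t)$ is independent if $t$ is odd, and bipartite if $t$ is even.
\end{enumerate}
Then $\Gamma$ has a proper $5$-coloring.
\end{lemma}

\begin{proof}
Note that $h_p(x)$ is non-decreasing in $p$, and that $h_p(y)\le h_p(x)+1$ for adjacent $x,y$. For $p<2^s$, the set
$$B_p=\{x:h_p(x)\le\rho\}\setminus W_{p+1}$$
has a proper coloring $\chi_p$ with the colors $0,1,2$. Indeed, use the color 2 on the spheres of odd radius, and the colors $0,1$ on $W_p\setminus W_{p+1}$ and on the other spheres.

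For $1\le d\le s$ consider the odd numbers
$$\alpha_d=2s+1-2d,\qquad\beta_d=2s+1+2d.$$
They satisfy $1\le\alpha_d<\beta_d\le\rho$. Given a vertex $x$, we run a search starting from the interval $[0,2^s]$. At step $d=1,\dots,s$, let $p$ be the midpoint of the current interval.
\begin{itemize}
\item If $h_p(x)<\alpha_d$, we \emph{go right}, that is, we pass to the right half of the interval.
\item If $h_p(x)>\beta_d$, we \emph{go left}, that is, we pass to the left half.
\item Otherwise we \emph{stop}. We give $x$ the color $3$ if $h_p(x)=\alpha_d$, the color $4$ if $h_p(x)=\beta_d$, and the color $\chi_p(x)$ if $\alpha_d<h_p(x)<\beta_d$.
\end{itemize}
If the search never stops, it ends with an interval $[p,p+1]$. Here either $p=0$ or we went right at $p$, so $h_p(x)\le\rho$. Also, either $p+1=2^s$ or we went left at $p+1$, so $x\notin W_{p+1}$. Thus $x\in B_p$, and we give $x$ the color $\chi_p(x)$.

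Let $x,y$ be adjacent. We show that their colors differ.

Suppose first that the two searches make the same decisions at all steps. Then they end with the same $p$. The vertices cannot both have color 3, or both have color 4, because the spheres $h_p^{-1}(\alpha_d)$ and $h_p^{-1}(\beta_d)$ are independent. If both colors lie in $\{0,1,2\}$, then they are the distinct values $\chi_p(x)$ and $\chi_p(y)$.

Otherwise, let $d$ be the first step at which the decisions differ, and let $p$ be the common midpoint at this step. The searches cannot go in opposite directions, so we may assume that $x$ stops and $y$ does not. There are two cases.
\smallskip

1) $y$ goes right. Then $h_p(x)=\alpha_d$ and $h_p(y)=\alpha_d-1$, so $x$ has color 3. At any later step $d'$ of the search for $y$, the midpoint $p'$ exceeds $p$. Hence $h_{p'}(y)\ge\alpha_d-1>\alpha_{d'}$, and $y$ does not have color 3.
\smallskip

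2) $y$ goes left. Then $h_p(x)=\beta_d$ and $h_p(y)=\beta_d+1$, so $x$ has color 4. At any later step $d'$ the midpoint $p'$ is smaller than $p$. Hence $h_{p'}(y)\le\beta_d+1<\beta_{d'}$, and $y$ does not have color 4.
\end{proof}

\section{Separating residues}\label{s:residues}

The two primes of Lemma~\ref{l:double} have the following property: each of them collapses one copy of $C$ to a point and separates the points of the other copy. We need a version of this for many copies, in which separation is strengthened to the absence of short linear relations.

\begin{lemma}\label{l:residues}
Let $g,R\in\IN$, and let $Q$ be a product of $64g$ distinct primes greater than $2^R$. There are divisors $Q(b)$ of $Q$, for $b\in\two^g$, and a function $\psi:\two^g\times\two^g\to\IZ$ such that for every $b\in\two^g$
\begin{enumerate}
\item[\textup{(1)}] $Q(b)$ divides $\psi(b,z)$ for all $z\in\two^g$;
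\item[\textup{(2)}] if integers $\lambda_{b',z}$, indexed by the pairs $(b',z)$ with $b'\ne b$, satisfy
$$\sum|\lambda_{b',z}|\le R\quad\text{and}\quad\sum\lambda_{b',z}\,\psi(b',z)\equiv0\pmod{Q(b)},$$
then they all vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the set of prime divisors of $Q$. Choose subsets $P_b\subset P$, $b\in\two^g$, independently and uniformly at random. For $b\ne b'$, the number $|P_b\setminus P_{b'}|$ is binomially distributed with mean $\mu=16g$. By Chernoff's inequality, it is at most $\mu/2$ with probability at most $e^{-\mu/8}=e^{-2g}$. Since $4^ge^{-2g}<1$, we can fix the subsets so that $|P_b\setminus P_{b'}|\ge8g$ whenever $b\ne b'$. Let $Q(b)$ be the product of the primes in $P_b$.

Choose the residues of $\psi(b,z)$ modulo the primes $q\in P$ as follows: zero if $q\in P_b$, and uniformly at random otherwise, all choices being independent. Then (1) holds.

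Fix $b$ and a non-zero vector $\lambda$ with $\sum|\lambda_{b',z}|\le R$, indexed as in (2). Pick a pair with $\lambda_{b',z}\ne0$. This coefficient is invertible modulo every $q\in P$. So the residues of the sum in (2) modulo the primes $q\in P_b\setminus P_{b'}$ are uniform and independent. The congruence in (2) therefore holds with probability less than $2^{-8gR}$.

Each such $\lambda$ is a sum of $R$ terms, each of which is zero or a signed unit vector. So the number of pairs $(b,\lambda)$ is at most $2^g(2\cdot4^g+1)^R\le2^{5gR}$. Hence (2) holds for all $b$ with positive probability.
\end{proof}

\section{Proof of Theorem~\ref{t:sets}(2)}\label{s:five}

Let $r$ be large, and put
$$L=2^r,\qquad s=r+1,\qquad\rho=4s+1,\qquad R=2\rho+1=8r+11.$$
For $1\le i<L$, let $g_i$ be the largest power of two dividing $i$, and let
$$I_i=(i-g_i,\,i],\qquad J_i=(i-g_i,\,i+g_i].$$
Thus $J_i$ is the dyadic subinterval of $[1,L]$ whose left half $I_i$ ends at $i$. Each of the $r$ possible values of $g_i$ contributes $L/2$ to the sum $\sum_{i<L}g_i$, so this sum equals $rL/2$.

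By Chebyshev's estimates, for large $r$ the interval $(2^R,2^{R+1}]$ contains more than $L+32rL$ primes. Using each of them at most once, choose primes $\ell_1,\dots,\ell_L$ and numbers $Q_1,\dots,Q_{L-1}$, where $Q_i$ is a product of $64g_i$ of these primes. Apply Lemma~\ref{l:residues} to $g_i$, $R$ and $Q_i$. Identifying both halves of $J_i$ with $[1,g_i]$, we obtain divisors $Q_i(b)$ of $Q_i$, for $b\in\two^{I_i}$, and a function $\psi_i:\two^{J_i}\to\IZ$.

Let $Q=\ell_1\cdots\ell_L\,Q_1\cdots Q_{L-1}$. For a word $w=(w_1,\dots,w_L)\in\two^L$, define $c_w\in[1,Q]$ by the Chinese Remainder Theorem:
\begin{equation}\label{eq:cw}
\begin{aligned}
c_w&\equiv w_i\pmod{\ell_i}&&(1\le i\le L),\\
c_w&\equiv\psi_i(w|J_i)\pmod{Q_i}&&(1\le i<L).
\end{aligned}
\end{equation}
The numbers $c_w$ are pairwise distinct. So the set $C=\{c_w:w\in\two^L\}$ satisfies $\log|C|=2^r$, and for large $r$
$$\log\max C\le\log Q\le33rL(8r+12)\le300\,r^2\,2^r.$$
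It remains to find a filtration of $\Gamma(C)$ that satisfies the assumptions of Lemma~\ref{l:search}.

For $w\in\two^L$ and $0\le p<2L$, define odd moduli $M_p(w)$ recursively by
$$M_0(w)=1,\qquad M_{2i-1}(w)=\ell_i\,M_{2i-2}(w),\qquad M_{2i}(w)=Q_i(w|I_i)\,M_{2i-1}(w).$$
Put
$$W_p(w)=c_w+M_p(w)\IZ,\qquad W_p=\bigcup_{w\in\two^L}W_p(w),\qquad W_{2L}=\emptyset.$$
Then $\IZ=W_0\supset W_1\supset\dots\supset W_{2L}$, and $2L=2^s$.

Write $u\sim_pw$ if the words $u,w$ agree on $[1,\lceil p/2\rceil]$. By \eqref{eq:cw} and Lemma~\ref{l:residues}(1),
\begin{equation}\label{eq:native}
u\sim_pw\quad\text{implies}\quad M_p(u)=M_p(w)\ \text{ and }\ W_p(u)=W_p(w).
\end{equation}
In the following claims, $0\le p<2L$. The first claim says that, for short relations, the centers $c_u$ with $u\not\sim_pw$ behave as if they all lay at height one above the hyperplane $W_p(w)$.

\begin{claim}\label{c:support}
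Let $w\in\two^L$, and let $\lambda_u$, $u\in\two^L$, be integers such that
$$\sum_u|\lambda_u|\le R\quad\text{and}\quad\sum_u\lambda_u(c_u-c_w)\equiv0\pmod{M_p(w)}.$$
Then $\sum_{u\not\sim_pw}\lambda_u=0$.
\end{claim}

\begin{proof}
For $p=0$ the last sum is empty. The case $p=2i$ follows from the case $p=2i-1$, since the relation $\sim_p$ is the same in both cases and $M_{2i-1}(w)$ divides $M_{2i}(w)$. So let $p=2i-1$.

Write $i-1=2^{e_1}+\dots+2^{e_m}$ with $e_1>\dots>e_m\ge0$, where $m=0$ if $i=1$. Put $i_\nu=2^{e_1}+\dots+2^{e_\nu}$ for $1\le\nu\le m$. Then $g_{i_\nu}=2^{e_\nu}$. The intervals $I_{i_1},\dots,I_{i_m}$ partition $[1,i-1]$ from left to right, and
$$J_{i_1}\supset J_{i_2}\supset\dots\supset J_{i_m}\ni i.$$
Split the words $u\not\sim_pw$ according to the first position at which they differ from $w$. Let $U_\nu$ consist of those for which this position lies in $I_{i_\nu}$, and let $U_{m+1}$ consist of those for which it equals $i$.

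We prove by induction on $\nu\le m$ that
\begin{equation}\label{eq:marginal}
\sum_{u\in U_\nu}\lambda_u\,f(u|J_{i_\nu})=0\quad\text{for every function }f:\two^{J_{i_\nu}}\to\IZ.
\end{equation}
Put $j=i_\nu$ and $b=w|I_j$. Since $j<i$, the number $Q_j(b)$ divides $M_p(w)$. It also divides $c_w$. Hence
$$\sum_u\lambda_u\,\psi_j(u|J_j)\equiv0\pmod{Q_j(b)}.$$
Each of the sets $U_1,\dots,U_{\nu-1}$ contributes zero to this sum, by the inductive assumption and because the intervals $J_{i_1},\dots,J_{i_\nu}$ are nested. A word $u\notin U_1\cup\dots\cup U_\nu$ satisfies $u|I_j=b$, so its term is divisible by $Q_j(b)$. Thus the congruence remains true when the sum is restricted to $U_\nu$.

All words $u\in U_\nu$ have $u|I_j\ne b$. Collect the terms with equal restrictions $u|J_j$. By Lemma~\ref{l:residues}(2), all the collected coefficients vanish. This is \eqref{eq:marginal}.

Finally, reduce the given congruence modulo $\ell_i$ to get
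$$\sum_u\lambda_u(u_i-w_i)\equiv0\pmod{\ell_i}.$$
The sets $U_1,\dots,U_m$ contribute zero by \eqref{eq:marginal}, because $i\in J_{i_\nu}$. The words $u\sim_pw$ also contribute zero. On $U_{m+1}$, the difference $u_i-w_i$ is the constant $1-2w_i=\pm1$. Since $\ell_i>R$, it follows that $\sum_{u\in U_{m+1}}\lambda_u=0$. Adding the equalities \eqref{eq:marginal} with $f=1$ completes the proof.
\end{proof}

We shall use the formula for a composition of reflections. If $x_j=2c_{u^j}-x_{j-1}$ for $1\le j\le T$, where $u^1,\dots,u^T\in\two^L$, then
\begin{equation}\label{eq:walk}
x_T=(-1)^Tx_0+2\sum_{j=1}^T(-1)^{T-j}c_{u^j}.
\end{equation}
In particular, $x_T$ does not change when two words with indices of the same parity are exchanged.

\begin{claim}\label{c:apart}
If a walk of length $T\le R$ in $\Gamma(C)$ joins a point of $W_p(w)$ to a point of $W_p(w')$, then $w\sim_pw'$.
\end{claim}

\begin{proof}
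Let $i\le\lceil p/2\rceil$, so that $\ell_i$ divides both $M_p(w)$ and $M_p(w')$. By \eqref{eq:walk} and \eqref{eq:cw}, the integer
$$w'_i-(-1)^Tw_i-2\sum_{j=1}^T(-1)^{T-j}u^j_i$$
is divisible by $\ell_i$. Its absolute value is at most $2R+2<\ell_i$, so it is zero. Comparing parities gives $w_i'=w_i$.
\end{proof}

Let $h_p(x)$ be the distance from $x$ to $W_p$ in $\Gamma(C)$. If $h_p(x)\le\rho$, then by Claim~\ref{c:apart} and \eqref{eq:native}, exactly one of the classes $W_p(w)$ is at distance $h_p(x)$ from $x$. We call it the \emph{$p$-class} of $x$.

\begin{claim}\label{c:sphere}
Let $x,y$ be joined by an edge with center $c_u$, and let $h_p(x)=h_p(y)=t\le\rho$. Then $t$ is even, and $W_p(u)$ is the $p$-class of both $x$ and $y$.
\end{claim}

\begin{proof}
Extend the edge at both ends by shortest paths to $W_p$. We get a walk
$$x_0,\dots,x_t=x,\ x_{t+1}=y,\dots,x_{2t+1}$$
of length $2t+1\le R$. Its edges have centers $c_{u^1},\dots,c_{u^{2t+1}}$, where $u^{t+1}=u$. By Claim~\ref{c:apart}, both ends of the walk lie in the same class $W_p(w)$, which is the $p$-class of $x$ and of $y$. Since $M_p(w)$ is odd, formula \eqref{eq:walk} yields
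$$\sum_{j=1}^{2t+1}(-1)^{j+1}(c_{u^j}-c_w)\equiv0\pmod{M_p(w)}.$$
By Claim~\ref{c:support}, the relation $u^j\not\sim_pw$ holds for equally many odd and even indices $j$. There are $t+1$ odd indices and only $t$ even ones. Hence $u^j\sim_pw$ for some odd $j$.

Suppose that $j\le t$, and exchange $u^1$ and $u^j$. The first $t$ reflections still carry $x_0$ to $x$. But now the first of them has its center in $W_p(w)$, so it keeps $x_0$ in $W_p(w)$. Hence $h_p(x)\le t-1$, a contradiction. Reading the walk backwards, we exclude $j\ge t+2$ in the same way.

So $j=t+1$. This means that $t$ is even and $u\sim_pw$, whence $W_p(u)=W_p(w)$.
\end{proof}

\begin{claim}\label{c:b}
The filtration $(W_p)$ satisfies condition \textup{(b)} of Lemma~\textup{\ref{l:search}}.
\end{claim}

\begin{proof}
By Claim~\ref{c:sphere}, the spheres of odd radius $t\le\rho$ are independent. On a sphere of even radius $t$ with $2\le t\le\rho$, give a point $x$ the color $\sigma_W(x)$, where $W$ is the $p$-class of $x$. This color is defined because $x\notin W$. By Claim~\ref{c:sphere}, the ends of an edge in this sphere have the same $p$-class, and this class contains the center of the edge. So the coloring is proper by \eqref{eq:sign}.
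\end{proof}

\begin{claim}\label{c:a}
The filtration $(W_p)$ satisfies condition \textup{(a)} of Lemma~\textup{\ref{l:search}}.
\end{claim}

\begin{proof}
Apply Claims~\ref{c:apart} and \ref{c:sphere} with $T=t=0$. They show that distinct classes $W_p(w)$ are disjoint, and that every edge in $W_p$ lies in one class $W_p(w)$ and has a center $c_u$ with $u\sim_pw$. So it suffices to show that each set $X=W_p(w)\setminus W_{p+1}$ is bipartite. We distinguish three cases.
\smallskip

1) $p=2i-2$. Given $\varepsilon\in\two$, choose $u\sim_pw$ with $u_i=\varepsilon$. Then $W_{p+1}(u)=W_p(w)\cap(\varepsilon+\ell_i\IZ)$. Hence no point of $X$ is congruent to $0$ or $1$ modulo $\ell_i$. So reduction modulo $\ell_i$ maps $X$ homomorphically to the graph on $(\IZ/\ell_i\IZ)\setminus\{0,1\}$ in which $x,y$ are adjacent if $x+y\in\{0,2\}$. This graph has no loops and is a union of two matchings, so it is bipartite.
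\smallskip

2) $p=2i-1$ with $i<L$. The relations $\sim_p$ and $\sim_{p+1}$ coincide. So the centers of all edges in $X$ lie in the class $W=W_{p+1}(w)$, which is disjoint from $X$. By \eqref{eq:sign}, the function $\sigma_W$ is a proper 2-coloring of $X$.
\smallskip

3) $p=2L-1$. Here $u\sim_pw$ means $u=w$. All edges in $X$ have the center $c_w$, so they form a matching.
\end{proof}

By Claims~\ref{c:b} and \ref{c:a} and Lemma~\ref{l:search}, the graph $\Gamma(C)$ has a proper 5-coloring. This proves Theorem~\ref{t:sets}(2). \qed

\section{Proof of Theorems~\ref{t:main} and \ref{t:single}}\label{s:final}

Theorem~\ref{t:sets}(1) immediately gives
\begin{equation}\label{eq:a4}
a_4(N)\ge2^{(1-o(1))\sqrt{\log N}}.
\end{equation}
For large $N$, let $r$ be the largest integer with $300r^22^r\le\log N$. Then $r+1\le\log\log N$ and $300(r+1)^22^{r+1}>\log N$. So Theorem~\ref{t:sets}(2) gives
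\begin{equation}\label{eq:a5}
\log a_5(N)\ge2^r\ge\frac{\log N}{600(\log\log N)^2}.
\end{equation}
Theorem~\ref{t:main} follows from \eqref{eq:ea}, \eqref{eq:a4} and \eqref{eq:a5}.

For Theorem~\ref{t:single} we have to combine infinitely many colorings into one. We spend an extra color on one side of the centers, as in \cite[\S8]{BC}.

\begin{lemma}\label{l:glue}
For every $k\ge2$ there is a coloring $\chi:\IN\to k+1$ such that $e_\chi(N)\ge a_k(\lfloor N^{1/4}/13\rfloor)$ for all large $N$.
\end{lemma}

\begin{proof}
Suppose that $\chi$ is already defined on $[1,T]$. Take a $k$-avoidable set $C\subset[1,T]$ with $|C|=a_k(T)$, and put
$$D=2T+1,\qquad B=DT,\qquad C'=4B+DC\subset(4B,5B].$$
By Lemma~\ref{l:dilate}, the graph $\Gamma(C')$ has a proper coloring $\chi'$ with the colors $0,\dots,k-1$. Extend $\chi$ to $[1,10B]$ by
$$
\chi(y)=\begin{cases}
0&\text{if }T<y\le3B,\\
\chi'(y)&\text{if }3B<y\le5B,\\
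1&\text{if $y>5B$ and $y$ has a neighbor of color $k$ in $[1,T]$},\\
k&\text{for all other }y>5B.
\end{cases}
$$
Here neighbors are taken in $\Gamma(C')$.

Let $1\le x<y$ and $x+y=2c$ with $c\in C'$. Then $x<5B$ and $4B<y<10B$. We check that $\chi(x)\ne\chi(y)$.
\begin{itemize}
\item If $y\le5B$, then $x>3B$, and $\chi'$ separates $x$ and $y$.
\item If $y>5B$ and $\chi(y)=k$, then $\chi(x)\ne k$. Indeed, the color $k$ does not occur on $(T,5B]$, and $y$ has no neighbor of this color in $[1,T]$.
\item If $y>5B$ and $\chi(y)=1$, then $y$ has a neighbor $x_0=2c_0-y\in[1,T]$ of color $k\ne1$, where $c_0\in C'$. If $x\ne x_0$, then $T<|x-x_0|=2|c-c_0|<2B$. Hence $x\in(T,3B]$ and $\chi(x)=0$.
\end{itemize}
So the $a_k(T)$ numbers $2c\le10B$, $c\in C'$, are exceptional, however $\chi$ is extended further.

Start with $T_0=1$ and $\chi(1)=0$. Repeat this step with $T_{j+1}=10T_j(2T_j+1)\le30T_j^2$. If $T_{j+1}\le N<T_{j+2}$, then $N<27000\,T_j^4$. Hence $T_j>N^{1/4}/13$, while $e_\chi(N)\ge a_k(T_j)$.
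\end{proof}

Statements (1) and (2) of Theorem~\ref{t:single} follow from Lemma~\ref{l:glue}, \eqref{eq:a4} and \eqref{eq:a5}.

For statement (3), put $\chi_8(2x)=\chi_6(x)$, and give the classes $1$ and $3$ modulo $4$ two new colors. All monochromatic sums of $\chi_8$ are even, and those with odd summands are congruent to $2$ modulo $4$. So if $n$ is exceptional for $\chi_6$, then $2n$ is exceptional for $\chi_8$. Therefore $\chi_8$ has at most $N/2-e_{\chi_6}(\lfloor N/2\rfloor)$ monochromatic sums up to $N$. Decreasing $\gamma$, we obtain (3). \qed

\section{Open problems}\label{s:open}

By \cite{ESS} and Theorem~\ref{t:main}, the answer to Problem~\ref{p:ESS} is positive for $k\le2$ and negative for $k\ge4$.

\begin{problem}
Is $e_3(N)$ bounded by a power of $\log N$?
\end{problem}

The binary search of Lemma~\ref{l:search} uses a fifth color, which the doubling construction does not need.

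\begin{problem}
Is $\log e_4(N)=(\log N)^{1-o(1)}$?
\end{problem}

For $k\ge5$ the lower bound is now slightly smaller than a power of $N$, while the upper bound is a power of $N$.

\begin{problem}
Is $e_k(N)=N^{o(1)}$ for every fixed $k$?
\end{problem}

\end{document}
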